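\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{{\cal E}}
\newcommand{\cL}{{\cal L}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}
\newtheorem{lemma}{Lemma}
\date{}
\begin{document}

\begin{center}
{\large\bf A Classification of Scalar Mixed Integrable Models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The mixed mKdV/sinh-Gordon model is a semilinear equation $u_{xt}=F(u,u_x,u_{xx},\dots)$ with a massive vacuum. We find all integrable equations of this kind, of any order and with any nonlinearity. One local symmetry besides translation forces the equation to be linear or to be mapped, by a substitution of order at most one, into a mixed flow of the sinh-Gordon or Tzitzeica hierarchy. The same equations are singled out by the rule that mixing changes only the time dependence of soliton solutions.
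\end{abstract}

\section{Introduction}

A positive and a negative flow of one integrable hierarchy can be added into a single equation. The best known example combines the mKdV and sinh-Gordon equations,
\begin{equation}
\phi_{xt}=\frac{\alpha_3}{4}\left(\phi_{xxxx}-6\phi_x^2\phi_{xx}\right)+2\eta\sinh 2\phi .
\label{kks}
\end{equation}
Its solitons are built from exponentials
\begin{equation}
\rho_i=\exp\left(k_ix+\omega(k_i)t\right),
\label{rho}
\end{equation}
and the mKdV term shows up only in the dispersion law $\omega$.

Eqn.~(\ref{kks}) was solved by inverse scattering in \cite{konno} and by Hirota's method in \cite{chen}. Its higher order analogues were constructed in \cite{gh}. Gomes, de Melo and Zimerman \cite{gmz} derived it from a graded zero curvature representation, traced the change of $\omega$ to the vacuum of the dressing method, and extended the construction to other hierarchies. Later work covers time dependent coefficients \cite{nonaut}, twisted algebras \cite{twisted} and higher negative flows \cite{negative}.

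These results start from a known hierarchy and give sufficient conditions for integrability. They do not say whether other mixed models exist, or whether an integrable equation of this shape must be a sum of commuting flows. The short pulse equation $u_{xt}=u+(u^3)_{xx}$, for instance, is integrable although its two terms define flows that do not commute. Classifications are available for hyperbolic equations \cite{zs,ms,garif}, second order equations of short pulse type \cite{hnw}, homogeneous evolution equations \cite{sw} and certain equations of second order in time \cite{mnw}. None of these classes contains (\ref{kks}).

In this paper we solve the classification problem for
\begin{equation}
u_{xt}=F\equiv\eta u+P(D)u_x+f(u,u_1,\dots,u_n),\qquad \eta\neq0 .
\label{class}
\end{equation}
Here $u_j=\partial_x^ju$, $D$ is the total $x$-derivative, $P(k)=\sum\alpha_jk^j$ is any polynomial, and $n=\max(1,\deg P)$. The function $f$ is any complex power series, convergent or not, without constant or linear terms. The dispersion law is $\omega=\eta/k+P(k)$. A {\it local function} is a power series in finitely many $u_j$. A {\it local symmetry} is a local function that solves the linearization of (\ref{class}).

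Put $\theta(u)=\frac13(e^u-e^{-2u})$, and consider three hyperbolic equations $u_{xt}=H$, each with a set $\cE$ of exponents:
\[
\begin{array}{lll}
\mbox{Model 1:}& H=\dfrac{\sinh\lambda u}{\lambda}\sqrt{1+\mu^2u_x^2},\quad(\lambda,\mu)\ne(0,0),& \cE=\{j\ge1:\ j\mbox{ odd}\},\\[3mm]
\mbox{Model 2:}& H=\theta(u), & \cE=\{j\ge1:\ j\equiv\pm1\bmod 6\},\\[2mm]
\mbox{Model 3:}& H=u\,\theta'(w),\quad w=\theta^{-1}(u_x), & \cE=\{j\ge1:\ j\equiv\pm1\bmod 6\}.
\end{array}
\]
For $\lambda=0$ the first factor in Model 1 means $u$. We shall see that for every $j\in\cE$ each model has exactly one local symmetry $K_j$ with linear part $u_j$.

\medskip\noindent{\bf Theorem.} {\it For an equation (\ref{class}) with $f\neq0$ the following are equivalent.
\begin{itemize}
\item[(i)] It has a local symmetry that is not a multiple of $u_x$.
\item[(ii)] It has infinitely many linearly independent local symmetries.
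\item[(iii)] After a rescaling of $u$ it takes, for one of the three models, the form
\begin{equation}
u_{xt}=\eta H+\sum_{j\in\cE}\alpha_j\,DK_j .
\label{list}
\end{equation}
\end{itemize}
If $\deg P\geq2$, they are also equivalent to the following.
\begin{itemize}
\item[(iv)] Its soliton series, defined in (\ref{series}) below, has the same coefficients as that of some equation $u_{xt}=u+h(u,u_x)$, where $h$ has no constant or linear terms.
\end{itemize}}

Condition (iv) is the rule observed in \cite{konno,gmz} for (\ref{kks}). The theorem shows that this rule, and the construction by adding flows, are necessary as well as sufficient.

The three hyperbolic equations and their lowest symmetries are known \cite{zs,ms,bz}, and so is the integrability of a sum of commuting flows. The new statement is that (\ref{list}) is the complete list for every $n\ge2$. The proof uses series of exponentials \cite{rosales}, divisibility of symbols \cite{sw,mnw}, the vanishing of amplitudes on resonant surfaces \cite{zsch}, and the cancellation of poles in tree amplitudes \cite{tree}. The step particular to mixed models is Lemma \ref{gcd}, where the pole of $\omega$ at $k=0$ replaces the number theory needed for evolution equations.

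Section 2 introduces the soliton series. Sections 3 and 4 describe the models (\ref{list}). The last section treats the general equation (\ref{class}) and proves the theorem.

\section{The Soliton Series}

Let us give the exponentials (\ref{rho}) commuting nilpotent amplitudes, so that $\rho_i^2=0$, and treat the $k_i$ as independent variables. For a finite set $I$ of indices write
\[
\rho_I=\prod_{i\in I}\rho_i,\qquad k_I=\sum_{i\in I}k_i,\qquad \delta_I\omega=\sum_{i\in I}\omega(k_i)-\omega(k_I).
\]
Throughout, $d=|I|$. The {\it soliton series} of (\ref{class}) is its solution
\begin{equation}
u=\sum_{I\neq\emptyset}T_I\,\rho_I,\qquad T_{\{i\}}=1,
\label{series}
\end{equation}
with any number of exponentials.

The $d$-th {\it symbol} $X_d(k_1,\dots,k_d)$ of a local function $X$ is the coefficient of $\rho_1\cdots\rho_d$ in $X[\rho_1+\dots+\rho_d]$. This identifies differential polynomials of degree $d$ with symmetric polynomials in $d$ variables. The order of the highest derivative becomes the degree in each variable. We denote the symbols of $F,G,H$ by $f_d,g_d,h_d$.

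On the series (\ref{series}), the coefficient of $\rho_I$ in $X[u]$ is $\sum_\pi X_\pi T_\pi$. Here $\pi=\{I_1,\dots,I_r\}$ runs over the partitions of $I$, and
\[
X_\pi=X_r(k_{I_1},\dots,k_{I_r}),\qquad T_\pi=T_{I_1}\cdots T_{I_r}.
\]
Hence the lowest nonzero coefficient of $X[u]$ is the lowest nonzero symbol of $X$. In particular, two local functions that agree on the series are equal.

Eqn.~(\ref{class}) decomposes degree by degree into
\begin{equation}
k_I\,\delta_I\omega\;T_I=\sum_{|\pi|\geq2}f_\pi T_\pi,\qquad d\geq2 .
\label{rec}
\end{equation}
Clearing denominators in the factor on the left gives the polynomial
\begin{equation}
N_I=k_I\,\delta_I\omega\prod_{i\in I}k_i=\eta N_I^0+k_I\,\delta_IP\prod_{i\in I}k_i,\qquad
N^0_I=\Big(k_I\sum_{i\in I}\frac1{k_i}-1\Big)\prod_{i\in I}k_i .
\label{N}
\end{equation}
Its lowest homogeneous part is $\eta N_I^0$, and it is divisible neither by $k_I$ nor by any $k_i$. The first two cases are
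\[
N^0_{12}=k_1^2+k_1k_2+k_2^2,\qquad N^0_{123}=(k_1+k_2)(k_1+k_3)(k_2+k_3).
\]

\begin{lemma}\label{shape}
For $d\geq2$, $T_I$ is a symmetric rational function whose denominator divides a product of polynomials $N_J$ with $J\subseteq I$. It vanishes at $k_i=0$ and stays bounded as $k_i\to\infty$. In particular, if $T_I$ has no pole it is zero.
\end{lemma}

\pf By (\ref{rec}), $T_I=N_I^{-1}\prod k_i\,\sum f_\pi T_\pi$. Induction gives the form of the denominator and the zeros. In each variable, $k_I\delta_I\omega$ has degree exactly $n$ at infinity, while every $f_\pi$ has degree at most $n$. Boundedness therefore also follows by induction. \eop

We now let the same series evolve with another law $\tilde\omega=\tilde\eta/k+\tilde P(k)$, where $\tilde\eta=0$ is allowed. Let $D_{[\tilde\omega]}$ be the derivation that multiplies $\rho_i$ by $\tilde\omega(k_i)$. Call $\tilde\omega$ {\it admissible} if $D_{[\tilde\omega]}u_x=\tilde F[u]$ for some local function $\tilde F$. Admissible laws form a linear space containing $\omega$. The linear part of $\tilde F$ must be $\tilde\eta u+\tilde P(D)u_x$, and its higher symbols must be
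\begin{equation}
\tilde f_d=k_I\,\delta_I\tilde\omega\;T_I-\sum_{2\le|\pi|<d}\tilde f_\pi T_\pi .
\label{tilde}
\end{equation}
By Lemma \ref{shape} and induction, as long as these are polynomials their degree in each variable is at most $\max(1,\deg\tilde P)$. So $\tilde\omega$ is admissible exactly when all $\tilde f_d$ are polynomials.

The symmetry condition is $DD_tG=F'[G]$, where $F'[G]=\sum_jF_{u_j}D^jG$ and mixed derivatives are eliminated by (\ref{class}). The coefficient of $u_t$ shows that $G_u$ is constant. The condition then reads
\begin{equation}
\cL_GF-F'[G]=0,\qquad \cL_G=G_u+D\circ\sum_{j\geq1}G_{u_j}D^{j-1}.
\label{sym}
\end{equation}
It is linear in $F$, and its constant term gives $G(0)=0$.

\begin{lemma}\label{crit}
Let $\Omega$ be a polynomial.
\begin{itemize}
\item[(a)] A local function $G$ with linear part $\Omega(D)u$ is a symmetry if and only if $G[u]=D_{[\Omega]}u$ on the soliton series.
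\item[(b)] If $\Omega$ is admissible, such a symmetry exists.
\item[(c)] If such a symmetry exists, and the symbols $\tilde f_r$ of a law $\tilde\omega$ are polynomials for $r<d$, then $\tilde f_d\,\delta_I\Omega$ is a polynomial.
\end{itemize}
\end{lemma}

\pf If $G$ is a symmetry, $y=G[u]-D_{[\Omega]}u$ solves the linearized equation and has no terms with $d\le1$. Its lowest coefficient obeys $k_I\delta_I\omega\,y_I=0$, so $y=0$.

Conversely, the relation $G[u]=D_{[\Omega]}u$ means
\begin{equation}
\delta_I\Omega\;T_I=\sum_{|\pi|\geq2}g_\pi T_\pi,\qquad d\geq2 .
\label{recg}
\end{equation}
By Lemma \ref{shape} and induction, $g_d$ vanishes at $k_i=0$ for $d\ge2$. Hence $G_u=\Omega(0)$ is constant. Take any local $\tilde F$ and put $R=D_{[\tilde\omega]}u_x-\tilde F[u]$. Since $D_{[\Omega]}D_{[\tilde\omega]}u_x=DD_{[\tilde\omega]}G[u]=\cL_G(\tilde F+R)$, we have
\begin{equation}
\left(\cL_G\tilde F-\tilde F'[G]\right)[u]=D_{[\Omega]}R-\cL_GR .
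\label{R}
\end{equation}
For $\tilde\omega=\omega$ and $\tilde F=F$ we have $R=0$. This gives (\ref{sym}) and proves (a).

For (c), let $\tilde F$ be the differential polynomial whose symbols are the $\tilde f_r$ with $r<d$. Then $R$ starts with the terms $\tilde f_d\rho_I$, and the right side of (\ref{R}) starts with $\tilde f_d\,\delta_I\Omega\,\rho_I$. This coefficient is a symbol of the local function on the left, so it is a polynomial.

For (b), define $g_d$ by (\ref{recg}). Comparison with (\ref{tilde}) for $\tilde\omega=\Omega$ gives $k_Ig_d=\tilde f_d$, a polynomial. By induction the denominator of $g_d$ divides a product of $N_J$ with $J\subseteq I$, and none of these is divisible by $k_I$. So the $g_d$ are polynomials of bounded degree in each variable, and (a) applies. \eop

Thus a symmetry is determined by its linear part, and equations with the same $T_I$ have the same symmetries. Moreover, suppose that $u_{xt}=H=u+h(u,u_x)$ has symmetries $K_j$ with linear parts $u_j$. Then $u_{xt}=\eta H+\sum\alpha_jDK_j$ belongs to the class (\ref{class}) and has the same $T_I$ as $u_{xt}=H$.

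\section{The Mixed mKdV/Sinh-Gordon Model and its Modification}

Let us consider Model 1. The sinh-Gordon equation $z_{xt}=\sinh z$ has the classical symmetries \cite{olver}
\[
M_j[z]=\left(D^2-z_x^2+z_xD^{-1}z_{xx}\right)^{(j-1)/2}z_x,\qquad j=1,3,5,\dots
\]
These potential mKdV flows are odd differential polynomials, and $M_3=z_{xxx}-\frac12z_x^3$.

Define $w$ by $u_x=\mu^{-1}\sinh\mu w$, with $w=u_x$ if $\mu=0$. Model 1 becomes $w_t=\lambda^{-1}\sinh\lambda u$. The variables $z_\pm=\lambda u\pm\mu w$ then satisfy, as in \cite{bz},
\[
\partial_x\partial_tz_\pm=\cosh\mu w\,\sinh\lambda u\pm\cosh\lambda u\,\sinh\mu w=\sinh z_\pm .
\]
On the soliton series of Model 1, $z_\pm$ is therefore the sinh-Gordon series with $\rho_i$ replaced by $(\lambda\pm\mu k_i)\rho_i$. Since $2\lambda u=z_++z_-$, Lemma \ref{crit}(a) shows that
\begin{equation}
K_j=\frac{M_j[z_+]+M_j[z_-]}{2\lambda}
\label{Kj}
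\end{equation}
is a symmetry of Model 1. Because $M_j$ is odd, (\ref{Kj}) is polynomial in $\lambda$, and the conclusion extends to $\lambda=0$. With $P=\alpha_3k^3+\alpha_1k$ we obtain
\begin{equation}
\begin{split}
u_{xt}={}&\eta\,\frac{\sinh\lambda u}{\lambda}\sqrt{1+\mu^2u_x^2}+\alpha_1u_{xx}\\
&+\alpha_3\,\partial_x\Big(u_{xxx}-\frac{3\mu^2u_xu_{xx}^2}{2(1+\mu^2u_x^2)}-\frac{\lambda^2}{2}u_x^3\Big).
\end{split}
\label{four}
\end{equation}
For $\lambda=2$ and $\mu=\alpha_1=0$ this is (\ref{kks}) with its constants renamed.

For any odd $P$, the substitution $z=z_+$ maps (\ref{list}) into $z_{xt}=\eta\sinh z+\sum\alpha_jDM_j[z]$. Indeed, both sides of this equation are local functions of $u$, and they agree on the soliton series. The model thus inherits the $sl(2)$ zero curvature representation of \cite{gh,gmz}.

To obtain solitons with ordinary amplitudes, take $k_i>0$ and replace each $\rho_i$ by a sum of arbitrarily many nilpotent exponentials with the same $k_i$. The coefficients stay finite, because $N_J^0>0$ for positive arguments. For the sinh-Gordon equation this gives the unique power series solution with linear terms $\sum\rho_i$. It is therefore the Taylor series of Hirota's solution \cite{hirota}
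\[
z=2\ln\frac{\tau(\rho/4)}{\tau(-\rho/4)},\qquad
\tau(\rho)=\sum_I\rho_I\prod_{\substack{i,j\in I\\ i<j}}\Big(\frac{k_i-k_j}{k_i+k_j}\Big)^2,
\]
where the sum includes the empty set. Hence, for $\lambda\ne0$ and every odd $P$, an exact solution of (\ref{list}) with any number of solitons is
\begin{equation}
u=\frac1\lambda\ln\frac{\tau(\rho^+)\,\tau(\rho^-)}{\tau(-\rho^+)\,\tau(-\rho^-)},\qquad
\rho_i^\pm=c_i\,\frac{\lambda\pm\mu k_i}{4}\,e^{k_ix+(P(k_i)+\eta/k_i)t},
\end{equation}
with arbitrary constants $c_i$.

\section{The Mixed Sawada-Kotera/Tzitzeica Models}

Model 2 is the Tzitzeica equation. Its first higher symmetry is the potential modified Sawada-Kotera flow
\[
S_5[u]=u_5+5(u_2-u_1^2)u_3-5u_1u_2^2+u_1^5 .
\]
To check this, put $W_\sigma=u_2-\frac\sigma2u_1^2$. Expanding the products gives
\[
S_5=(D+u_1)\left(D^2W_1+4W_1^2\right)=(D-2u_1)\left(D^2W_{-2}-\tfrac12W_{-2}^2\right).
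\]
On $u_{xt}=e^{\sigma u}$ we have $D_tW_\sigma=0$, so every expression $(D+\sigma u_1)\Phi(W_\sigma,DW_\sigma,\dots)$ is a symmetry of that equation. Thus $S_5$ satisfies (\ref{sym}) for $F=e^u$ and for $F=e^{-2u}$, and hence for $F=\theta(u)$.

Section 5 will produce a symmetry $S_j=u_j+\cdots$ for every $j\in\cE$. By Lemma \ref{crit} these are, up to constant factors, the positive flows of the $A_2^{(2)}$ hierarchy \cite{ds,twisted}. The mixed model is
\begin{equation}
u_{xt}=\eta\,\theta(u)+\sum_{j\in\cE}\alpha_jDS_j[u],
\label{mixT}
\end{equation}
and its zero curvature representation is the corresponding sum of those of the individual flows.

For Model 3, let $w$ be the Tzitzeica series with $\rho_i$ replaced by $k_i\rho_i$, and put $u=D_{[1/k]}w$. Then $u_x=\theta(w)$ and $D_{[1/k]}u_x=u\,\theta'(w)$. So $u$ is the soliton series of Model 3. Furthermore,
\[
D_{[k^j]}u=D_{[1/k]}S_j[w]=\sum_{i\geq1}\frac{\partial S_j[w]}{\partial w_i}\,D^{i-1}\theta(w)\equiv K_j .
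\]
Since $w=\theta^{-1}(u_x)$, this is a local function of $u$. It is a symmetry by Lemma \ref{crit}(a), and in particular $K_5$ exists. We have $DK_j=\theta'(w)S_j[w]$, so (\ref{list}) becomes
\begin{equation}
u_x=\theta(w),\qquad w_t=\eta u+\sum_{j\in\cE}\alpha_jS_j[w].
\end{equation}
Differentiating the second equation in $x$ shows that $w$ solves (\ref{mixT}).

\section{General Case}

We now take any equation (\ref{class}) with $f\neq0$ and a local symmetry $G$ that is not a multiple of $u_x$. By Lemma \ref{crit}(a), its linear part $\Omega(D)u$ has $\Omega$ not a multiple of $k$. Let $m=\deg\Omega$ and $\zeta=e^{2\pi i/3}$.

\subsection*{Common resonances}

Call an irreducible factor of the denominator of $T_I$ a {\it new pole} if it occurs in no $T_J$ with $J\subsetneq I$. By (\ref{rec}) and (\ref{recg}), a new pole divides both $N_I$ and $\delta_I\Omega$.

\begin{lemma}\label{gcd}
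Let $C$ be a nonconstant common divisor of $N_I$ and $\delta_I\Omega$. If $d=2$, assume also that $\Omega(0)=0$. Then $d\le3$ and $C$ divides $N_I^0$. All exponents occurring in $P$ and $\Omega$ are $\equiv\pm1\bmod6$ if $d=2$, and they are odd if $d=3$.
\end{lemma}

\pf If $m\le1$, then $\delta_I\Omega$ is a nonzero constant. So $m\geq2$. Let $I=\{1,\dots,d\}$ and $J=I\setminus\{2\}$. By (\ref{N}),
\begin{equation}
N_I\big|_{k_2=0}=\eta N^0_I\big|_{k_2=0}=\eta\,k_J\prod_{i\in J}k_i .
\label{restr}
\end{equation}
In particular $k_2$ does not divide $C$. Hence $C$ divides $M$, where $M=\delta_I\Omega$ for $d\geq3$ and $M=\delta_I\Omega/k_2$ for $d=2$. At $k_2=0$ the highest homogeneous part of $M$ is a nonzero multiple of $\delta_J(k^m)$ or of $k_1^{m-1}$, respectively.

The highest homogeneous part of $C$ divides that of $M$, and the lowest divides $N_I^0$. So both survive at $k_2=0$. But $C|_{k_2=0}$ divides the homogeneous polynomial (\ref{restr}), and is therefore homogeneous. It follows that $C$ itself is homogeneous. Consequently $C$ divides every homogeneous part of $N_I$ and of $\delta_I\Omega$, including $N_I^0$ and $\delta_I(k^m)$.

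If $d\geq4$, then $C|_{k_2=0}$ is a nonconstant common divisor of (\ref{restr}) and $\delta_J(k^m)$. This is impossible, since for $|J|\geq3$ the polynomial $\delta_J(k^m)$ vanishes identically neither on $k_i=0$ nor on $k_J=0$.

If $d\le3$, then $C$ is prime to $k_I\prod k_i$. By (\ref{N}) it divides $\delta_I(k^j)$ for every exponent $j$ of $P$ or $\Omega$. For $d=2$ this requires $1+\zeta^j=(1+\zeta)^j$, which means $j\equiv\pm1\bmod 6$. For $d=3$ it requires $1+(-1)^j=0$. \eop

\begin{lemma}\label{const}
$\Omega(0)=0$.
\end{lemma}

\pf Suppose $\Omega(0)\ne0$. By Lemma \ref{gcd}, $N_I$ and $\delta_I\Omega$ are coprime for $d\geq3$. If $T_{12}$ had no pole, then no $T_I$ would have one, and Lemma \ref{shape} would give $f=0$. So $T_{12}=U/C$ in lowest terms, with $C$ nonconstant. Here $C$ divides $M(k_1,k_2)=\delta_{12}\Omega$, so $m\ge2$, and $g_2=UM/C$.

Since $M(k_1,0)=\Omega(0)$, the polynomial $C(k_1,0)$ is a nonzero constant. By symmetry $C$ depends on $k_1$, so its leading coefficient in $k_1$ vanishes at $k_2=0$. The leading coefficient of $M$ in $k_1$ is a nonzero multiple of $k_2$. By Hurwitz's theorem, for large $K$ the polynomial $M(K,\cdot)$ has exactly one zero $z(K)$ in a fixed small disc about $0$. This zero is simple and nonzero, it tends to $0$, and it is also a zero of $C(K,\cdot)$.

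Take $k_1$ large, $k_2=z(k_1)$ and $k_3=z(k_1+k_2)$. Then $k_3\neq k_2$, because
\[
M(k_1,k_2)-M(k_1+k_2,k_2)=\Omega(k_1)-2\Omega(k_1+k_2)+\Omega(k_1+2k_2)\sim k_2^2\,\Omega''(k_1)\ne0 .
\]
Write $C_{ij}=C(k_i,k_j)$. At the chosen point,
\[
C_{12}=0,\qquad C_{13}C_{23}\neq0,\qquad \delta_{123}\Omega=M(k_1,k_2)+M(k_1+k_2,k_3)=0 .
\]
The function $C_{12}C_{13}C_{23}T_{123}$ is a polynomial, since its products with the coprime polynomials $N_{123}$ and $\delta_{123}\Omega$ are. Multiply (\ref{recg}) for $d=3$ by $C_{12}C_{13}C_{23}$ and evaluate at our point. The result is
\[
g_2(k_1+k_2,k_3)\,U(k_1,k_2)=0 .
\]
However, $U$ and $C$ have only finitely many common zeros, so $U$ is nonzero at $(k_1,k_2)$ and at $(k_1+k_2,k_3)$. Also $M/C\neq0$ at the latter point, because the zero is simple. This is a contradiction. \eop

Now $m\geq2$, and Lemma \ref{gcd} applies for all $d$. By induction, the poles of every $T_I$ lie on the {\it two-body hyperplanes}
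\begin{equation}
k_i=-k_j,\qquad k_i=\zeta^{\pm1}k_j .
\label{two}
\end{equation}
The denominator of $T_{12}$ divides $N_{12}^0$, so Lemma \ref{shape} gives
\begin{equation}
T_{12}=\frac{k_1k_2\,q(k_1,k_2)}{k_1^2+k_1k_2+k_2^2},\qquad q=a+c\,(k_1+k_2)+\kappa\,k_1k_2 .
\label{q}
\end{equation}
If $q\ne0$, then $T_{12}$ has a pole, and we let $\cE$ be the set of positive $j\equiv\pm1\bmod6$. If $q=0$, the first nonzero $T_I$ with $d\ge2$ has a new pole, so it has $d=3$. We then let $\cE$ be the set of positive odd $j$. In both cases, by Lemma \ref{gcd}, all exponents of $P$ and $\Omega$ lie in $\cE$.

\subsection*{Splitting into commuting flows}

We show that $k^j$ is admissible for every $j\in\cE\cup\{-1\}$. For $d=2$, eqns.~(\ref{tilde}) and (\ref{q}) give a polynomial $\tilde f_2$. It equals $q$ when $j=-1$.

Let $d\geq3$, and assume that the lower symbols are polynomials. By (\ref{tilde}), $\tilde f_d$ can have poles only on (\ref{two}). For $j=-1$ the poles of $\delta_I(1/k)$ are cancelled by the factor $k_I$ and the zeros of $T_I$. By Lemma \ref{crit}(c), $\delta_I\Omega$ vanishes on any pole of $\tilde f_d$.

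As a polynomial in $k_3$, $\delta_I\Omega$ has leading coefficient proportional to $k_I-k_3$. So it can vanish on a hyperplane (\ref{two}) in the variables $k_1,k_2$ only if $d=3$ and the hyperplane is $k_1=-k_2$. On that hyperplane $T_{12}$, $T_{13}$ and $T_{23}$ are regular. The pole of $T_{123}$ there is at most simple, because $k_1+k_2$ divides $N^0_{123}$ only once. It is cancelled in (\ref{tilde}) by the zero of $\delta_{123}(k^j)$, since $j$ is odd. By symmetry in the $k_i$, the symbol $\tilde f_d$ is a polynomial, and the induction is complete.

The law $1/k$ gives an equation $u_{xt}=H$ with the same $T_I$ as (\ref{class}). By the degree bound after (\ref{tilde}), $H$ depends only on $u$ and $u_x$. By Lemma \ref{crit}(b), each $j\in\cE$ gives a symmetry $K_j$. Since $\omega=\eta/k+\sum\alpha_jk^j$, we have
\begin{equation}
F=\eta H+\sum_{j\in\cE}\alpha_jDK_j .
\label{split}
\end{equation}

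\subsection*{The hyperbolic part}

It remains to identify $H$. Its symbols have degree at most one in each variable. We know that $h_2=q$. In terms of the elementary symmetric polynomials,
\[
h_3=b_0+b_1\sigma_1+b_2\sigma_2+b_3\sigma_3,\qquad
h(k,p)\equiv h_3(k,p,-p)=b_0+b_1k-b_2p^2-b_3kp^2 .
\]
In particular, the polynomial $h(p,p)$ determines $h_3$. The recursion (\ref{rec}) for $H$ reads
\begin{equation}
\Delta_IT_I=A_I,\qquad \Delta_I=k_I\sum_{i\in I}\frac1{k_i}-1,\qquad A_I=\sum_{|\pi|\geq2}h_\pi T_\pi .
\label{recH}
\end{equation}

First, $h_2$ and $h_3$ determine $H$. Suppose that two equations $u_{xt}=H$ and $u_{xt}=\hat H$, both satisfying (i), first differ in degree $d\geq4$. Then
\[
T_I-\hat T_I=\frac{(h_d-\hat h_d)\prod k_i}{N_I^0}
\]
has poles only on (\ref{two}). Setting $k_3=0$, as in (\ref{restr}), shows that $N_I^0$ vanishes on no hyperplane (\ref{two}) in $k_1,k_2$, and hence by symmetry on none at all. So $N_I^0$ divides $h_d-\hat h_d$. But $N_I^0$ has degree two in $k_1$, which forces $h_d=\hat h_d$.

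Second, $A_I$ vanishes wherever $\Delta_I=0$ away from (\ref{two}), because $T_I$ is finite there. We apply this along a curve on which $A_I$ has apparent poles. Below, $k,p,r$ are generic.

\medskip\noindent{\it The case $q=0$.} Here $T_{ij}=0$ and $h_3\neq0$. For $I=\{0,1,2,3,4\}$,
\[
A_I=h_5+\sum_{|J|=3}h_3(k_J,k_l,k_{l'})\,\frac{h_3\big((k_i)_{i\in J}\big)}{\Delta_J},\qquad \{l,l'\}=I\setminus J .
\]
Take $(k_0,\dots,k_4)=(k,\,p+\xi,\,-p,\,r+\xi',\,-r)$. The condition $\Delta_I=0$ defines a smooth curve
\[
\xi=\frac{\varepsilon p^2}{k^2-p^2},\qquad \xi'=-\frac{\varepsilon r^2}{k^2-r^2}+O(\varepsilon^2),
\]
which avoids (\ref{two}) for small $\varepsilon\ne0$. Only the triples $J$ containing $\{1,2\}$ or $\{3,4\}$ have $\Delta_J\to0$. If $k_l$ tends to $z\in\{k,r,-r\}$, then
\[
\Delta_{12l}=\varepsilon\,\frac{p^2-z^2}{z\,(k^2-p^2)}+O(\varepsilon^2).
\]
The three triples containing $\{1,2\}$ therefore contribute to the coefficient of $1/\varepsilon$ in $A_I$ the amount
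\[
h(k,r)\Big[-k\,h(k,p)+\frac{2r^2(k^2-p^2)(b_1-b_3p^2)}{p^2-r^2}\Big].
\]
The triples containing $\{3,4\}$ contribute minus this expression with $p$ and $r$ exchanged. The sum must vanish, so
\[
r^2(k^2-p^2)\,h(k,r)\,(b_1-b_3p^2)+p^2(k^2-r^2)\,h(k,p)\,(b_1-b_3r^2)=0 .
\]
This is a polynomial identity. Setting $k=p$ gives $h(p,p)(b_1-b_3r^2)=0$, and hence $b_1=b_3=0$.

Model 1 has $h_2=0$ and $h_3=\lambda^2+\mu^2\sigma_2$, and it satisfies (i) by Section 3. So $H$ is Model 1 with $\lambda^2=b_0$ and $\mu^2=b_2$.

\medskip\noindent{\it The case $q\neq0$.} Put $Q(s)=a+cs+\kappa s^2$. On $N_{12}^0=0$ we have $k_1k_2=(k_1+k_2)^2$, so there $q(k_1,k_2)=Q(k_1+k_2)$. By (\ref{q}), the value of $A_{123}$ at $(k,p,-p)$ is
\begin{equation}
B(k,p)=h(k,p)-q(k,0)\,q(p,-p)+\sum_\pm\frac{\pm kp\;q(k,\pm p)\,q(k\pm p,\mp p)}{k^2\pm kp+p^2}.
\label{B}
\end{equation}

Take $I=\{0,1,2,3\}$ and $k_0=k$. Choose analytic functions $k_l(\varepsilon)$, $l=1,2,3$, with $k_l(0)=p_l\equiv\zeta^lp$ and
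\[
k_1+k_2+k_3=\varepsilon,\qquad \frac1{k_1}+\frac1{k_2}+\frac1{k_3}=\frac1{k+\varepsilon}-\frac1k .
\]
They exist by the implicit function theorem, since the $p_l^2$ are distinct. Along this curve $\Delta_I=0$. For $\{i,j,l\}=\{1,2,3\}$,
\[
\Delta_{ij}=\varepsilon\,\frac{p_l^2-k^2}{k^2p_l}+O(\varepsilon^2).
\]
All other $\Delta_J$ with $|J|=2,3$ are nonzero at $\varepsilon=0$. The curve avoids (\ref{two}) for small $\varepsilon\neq0$.

In $A_I$, express the coefficients $T_J$ with $|J|=3$ through (\ref{recH}). The only singular quantities are then $T_{12}$, $T_{13}$ and $T_{23}$, and no term contains two of them. At $\varepsilon=0$ we have $p_i+p_j=-p_l$ and $1/p_i+1/p_j=-1/p_l$. The pair $\{i,j\}$ thus acts as a single exponential of wave number $-p_l$, and the coefficient of $T_{ij}$ is $B(k,p_l)$. The vanishing of the $1/\varepsilon$ term gives
\begin{equation}
\sum_{l=1}^3\frac{p_l\,Q(-p_l)}{p_l^2-k^2}\,B(k,p_l)=0 .
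\label{boot}
\end{equation}

Now take the residue of (\ref{boot}) at $k=p$. The term $l=3$ gives $-\frac12Q(-p)B(p,p)$. In the term $l=1$ the pole comes from the upper sign in (\ref{B}), whose denominator is $(k-p)(k-\zeta^2p)$. Its residue is
\[
\frac{\zeta\,Q(-\zeta p)}{(\zeta^2-1)\,p}\cdot\frac{\zeta p\,Q(-\zeta^2p)\,Q(p)}{1-\zeta^2}=\frac13\,Q(p)\,Q(-\zeta p)\,Q(-\zeta^2p).
\]
The term $l=2$ gives the same. Therefore
\begin{equation}
Q(-p)\,B(p,p)=\frac43\,Q(p)\,Q(-\zeta p)\,Q(-\zeta^2p),
\label{key}
\end{equation}
where, by (\ref{B}),
\[
B(p,p)=h(p,p)-2(a+cp)(a-\kappa p^2)+\tfrac13(a+2cp+\kappa p^2)(a+cp-2\kappa p^2).
\]

Since $h(p,p)$ has degree at most three, the coefficient of $p^6$ in (\ref{key}) gives $-\frac23\kappa^3=\frac43\kappa^3$. So $\kappa=0$. If $c\neq0$, setting $p=a/c$ in (\ref{key}) gives $0=8a^3$. Hence exactly one of $a$ and $c$ is nonzero. A rescaling of $u$ makes $q=-1$ or $q=-(k_1+k_2)$.

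Eqn.~(\ref{key}) then fixes $h(p,p)$, and with it $h_3$ and $H$. Models 2 and 3 have exactly these two quadratic symbols, and they satisfy (i) by Section 4. So $H$ is Model 2 or Model 3.

\subsection*{End of the proof and consequences}

Eqn.~(\ref{split}) and the identification of $H$ prove that (i) implies (iii).

Each of the three models satisfies (i), by Sections 3 and 4. The splitting argument applied to $u_{xt}=H$ therefore provides $K_j$ for all $j\in\cE$. By the remark closing Section 2, eqn.~(\ref{list}) has the same $T_I$ and the same symmetries as $u_{xt}=H$. So (iii) implies (ii) and (iv), and (ii) clearly implies (i).

Finally, under (iv) both $\omega$ and $1/k$ are admissible, and hence so is $P$. If $\deg P\geq2$, Lemma \ref{crit}(b) gives a symmetry that is not a multiple of $u_x$. This proves the theorem. \eop

The proof also shows that the $K_j$ span all local symmetries of (\ref{list}). Three special cases of the theorem are worth recording.
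\begin{itemize}
\item No nonlinear equation (\ref{class}) is integrable in the sense of (i) if $P$ contains an even power of $k$, including a constant term.
\item For $\deg P=3$ the integrable equations are exactly the linear ones and the family (\ref{four}). If $F$ is polynomial in the derivatives of $u$, then $\mu=0$. Up to complex rescalings and a Galilean shift, (\ref{kks}) is then the only nonlinear case.
\item In (\ref{list}), $\partial F/\partial u$ depends only on $u$ and $u_x$. So the equation $u_{xt}=\eta u+P(D)u_x+\partial_x^2V(u)$, with $\eta\ne0$, $\deg P\geq2$ and $V$ analytic and nonlinear, has no local symmetry besides multiples of $u_x$. This covers the Ostrovsky, Gardner-Ostrovsky and regularized short pulse equations, with any polynomial higher dispersion added.
\end{itemize}

The assumption that the highest derivative enters linearly cannot be dropped. Adding to the short pulse equation the $x$-derivative of its symmetry $D^2\big(u_x(1+6u_x^2)^{-1/2}\big)$, given in \cite{hnw}, produces an integrable equation that is not of the form (\ref{list}). The theorem concerns one bosonic field and the negative flow of grade $-1$. It does not classify the AKNS/Lund-Regge or supersymmetric mixtures of \cite{gmz}, nor mixtures with the Liouville equation, which have no massive vacuum.

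\end{document}
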